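# Spheres of bounded curvature: the least enclosed volume lies between 0.51 and 3.271

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $V_g$ be the infimum of the volumes enclosed by smooth closed embedded surfaces of genus $g$ in $\mathbb R^3$ with normal curvatures in $[-1,1]$. Burago and Petrunin asked whether $V_0<\frac43\pi\approx4.189$.

**Previous results.** Bolan [B] and Qiu [Q], building on ideas of Petrunin and Matveev, proved
$$V_0\le 16-4\sqrt3+(10\sqrt3-14)\pi-(\tfrac{10}3-\sqrt3)\pi^2\approx3.70 .$$
Their body consists of a ring, two "corks" and thin sheets. Using one cork gives a torus of volume about $2.57$ [B, §2].

Lagunov [L] showed that every connected surface of this kind encloses a ball of radius $2/\sqrt3-1$. Lagunov and Fet [LF] raised this to $\sqrt{3/2}-1$ for spheres, which gives $V_0\ge0.0475$. Tao gave another proof that $V_0>0$; see the account in [B]. I know of no better explicit bounds.

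**New results.** Put
$$\beta=\arcsin\tfrac1{\sqrt3},\qquad \rho=2-\sqrt3,\qquad q=\tfrac{3\sqrt6}4-\tfrac32\approx0.337117,$$
and
$$\begin{aligned}
\sigma&=\sqrt3-\tfrac\pi2\approx0.1612545,\\
v&=\tfrac{2\sqrt2}3-\tfrac43(6\beta-\pi)\approx0.207762,\\
\ell_1&=(\pi-4\beta)\big(q+\tfrac1{\sqrt3}\big)\approx0.621540,\\
\ell_2&=(2\pi-2\beta)\big(\rho+\tfrac1{\sqrt3}\big)+\tfrac{2\sqrt3+4\sqrt2}5\,\rho\approx4.75943.
\end{aligned}$$

**Theorem 1.** We have
$$V_0\le 2v+\sigma\Big[(2\pi-4\beta)\big(q+\tfrac2{\sqrt3}\big)+4\ell_1+2\ell_2\Big]<3.271,$$
$$V_1\le v+\sigma\Big[(2\pi-2\beta)\big(q+\tfrac2{\sqrt3}\big)+2\ell_1+\ell_2\Big]<2.392.$$

**Theorem 2.** $V_0\ge0.51$.

Together these reduce the ratio between the upper and lower bounds for $V_0$ from about $78$ to less than $6.5$. I do not claim that either bound is sharp. Adding the volumes of Matveev's ring and two ideal round corks gives Petrunin's heuristic value $3.15$, but those pieces cannot be assembled as they stand [B, §1.1]. Theorem 1 closes more than three quarters of the gap to that value.

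The last result is a statement that Lagunov attributed to Diskant. Qiu [Q, §3] reports that the example was never published and that he could not reconstruct it.

**Theorem 3.** For every $\varepsilon>0$ there is a smooth embedded torus with normal curvatures in $[-1,1]$ that encloses no ball of radius $2/\sqrt3-1+\varepsilon$.

The use of thin sheets and of Bing's house goes back to Lagunov and Fet. The pattern of a ring with two corks is that of [B, Q]. What is new in Theorem 1 is the geometry. Each cork meets the ring in the gap between four mutually tangent unit balls. Everywhere else, the cross-section of the solid part is exactly the gap between three mutually tangent unit discs. The main work is to attach sheets of curvature at most 1 to this solid.

## 2. Preliminaries

Call a curve or surface *good* if it is $C^{1,1}$ and its (normal) curvatures lie in $[-1,1]$ almost everywhere. Let $B$ be the closed unit ball. We use three standard facts.

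**(G1)** A $C^1$ surface glued from finitely many good pieces is good. A cylinder over a good plane curve is good.

**(G2)** If $C$ is closed and convex, then $\partial(C+B)$ is good.

**(G3)** Rotate a good plane arc with unit normal $n$ about a line in its plane that misses the arc. The result is good if all the points $p\pm n(p)$ lie in the closed half-plane containing the arc.

For (G3), let $R$ be the signed distance to the axis. The curvature along a parallel has absolute value $|R(p+n)-R(p)|/R(p)$, which is at most 1 exactly when $R(p\pm n)\ge0$.

Call a closed set $X$ *admissible* if near each boundary point, in suitable orthonormal coordinates, it has the form $\{\xi_3\le g\}$ or $\{g_-\le\xi_3\le g_+\}$. Here $g$ and $g_-\le g_+$ are functions of $(\xi_1,\xi_2)$ with good graphs. The equality $g_-=g_+$ is allowed.

**Lemma 4** (cf. [B, Q]). Let $X$ be compact and admissible, and let $\varepsilon>0$. There is a smooth compact body $K$ with good boundary, homotopy equivalent to $X$, whose volume and inradius exceed those of $X$ by at most $\varepsilon$.

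*Proof.* At points outside $X$ and close to it, the distance to $X$ is locally the distance to one good graph. So for small $\delta$, the closed $\delta$-neighbourhood $X_\delta$ deformation retracts to $X$. Its boundary is $C^{1,1}$, with curvatures at most $1/(1-\delta)$ in absolute value. Its volume and inradius tend to those of $X$ as $\delta\to0$.

Mollify the signed distance to $\partial X_\delta$. Near $\partial X_\delta$ this preserves the bound on the Hessian, and the gradients converge uniformly. The zero set is therefore a smooth surface, $C^1$-close to $\partial X_\delta$, with curvature bound arbitrarily close to $1/(1-\delta)$. Finally, dilate by a factor close to 1. ∎

A *deltoid* is an equilateral triangle of side 2 with the open unit discs about its vertices removed. It has area $\sigma$, and its three *cusps* are the midpoints of the sides.

When a deltoid is swept through space, its arcs sweep out *walls*. For these arcs, the points $p\pm n(p)$ lie in the Reuleaux triangle with the same vertices, which protrudes beyond each side by $\rho$. By (G1) and (G3), the walls are good for each of these motions:

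* translation perpendicular to the triangle;
* rotation about a coplanar axis parallel to a side and lying beyond the opposite vertex;
* rotation about a coplanar axis parallel to a side and lying at distance at least $\rho$ beyond that side.

## 3. The solid part

We use Cartesian coordinates $(x,y,z)$ and cylindrical coordinates $(r,\theta,z)$. The construction is invariant under the group $\mathcal G$ generated by $y\mapsto-y$ and $p\mapsto-p$. The quadrant $\{x,y\ge0\}$ is a fundamental domain. Put
$$e=\tfrac{(\sqrt2,1,0)}{\sqrt3},\qquad f=\tfrac{(1,-\sqrt2,0)}{\sqrt3},\qquad s(p)=\langle p,e\rangle,\qquad t(p)=\langle p,f\rangle .$$
Within the quadrant, $t\ge0$ means $0\le\theta\le\beta$.

**The ring.** Take the deltoid of the triangle
$$I_0=qe,\qquad U_0=(q+\sqrt3)e+e_z,\qquad L_0=(q+\sqrt3)e-e_z,$$
and rotate it about the $z$-axis through the two sectors $\beta\le|\theta|\le\pi-\beta$.

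**The elbow.** Let $a=\frac12(\sqrt3e+e_z)=\frac12(U_0-I_0)$ and $\nu=\frac12(-e+\sqrt3e_z)$. Rotate the same deltoid about the line $I_0+q\nu+\mathbb Ra$. This line lies at distance $q>\rho$ beyond the side $I_0U_0$. The angle $\varphi$ runs from $0$ to $\varphi_0=\pi-4\beta$, where $\cos\varphi_0=\frac79$ and $\sin\varphi_0=\frac{4\sqrt2}9$. The vertices are
$$I_\varphi=I_0+qm_\varphi,\qquad U_\varphi=U_0+qm_\varphi,\qquad L_\varphi=L_0+(q+\sqrt3)m_\varphi,$$
where, writing $\kappa=1-\cos\varphi$,
$$m_\varphi=\sin\varphi\,f+\kappa\nu=\tfrac1{\sqrt3}\Big(\sin\varphi-\tfrac\kappa{\sqrt2},\ -\sqrt2\sin\varphi-\tfrac\kappa2,\ \tfrac{3\kappa}2\Big).$$
During this motion $t$ and $z$ increase and $y$ decreases. The final vertices are
$$I=\tfrac q{3\sqrt3}(4\sqrt2,0,1),\qquad U=I+(\sqrt2,1,1),\qquad L=I+\big(\tfrac{4\sqrt2}3,0,-\tfrac23\big).$$
Thus the elbow lies in $\{t\ge0,\ y\ge0\}$. The value of $q$ is chosen so that $x(I)=2-2\cos\beta$.

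**The junction.** Let $U'=U-2e_y$. Then $ILUU'$ is a regular tetrahedron of side 2. The junction is this tetrahedron with the open unit balls about its vertices removed. Its walls are four spherical triangles. Each solid angle of the tetrahedron is $6\beta-\pi$, so the junction has volume $v$.

**The cork.** Let $A=\frac12(U+U')$ and $n_\tau=(-\cos\tau,0,\sin\tau)$. Then
$$I=A+\sqrt3\,n_{-\beta},\qquad L=A+\sqrt3\,n_{-3\beta}.$$
Put $O_1=A-\rho n_{-\beta}$ and $O_2=O_1+\frac{2\sqrt3}5\rho\,e_z$. Both points have $x=2$. Also put
$$w_1=(-1,0,\sqrt2)\perp n_{-\beta},\qquad w_2=(5,0,\sqrt2)\perp n_{-3\beta}.$$
A direct computation gives $O_2+\rho n_{-3\beta}=A+\frac{4\sqrt2}5\rho\,w_2/|w_2|$. Hence the following four pieces bound a convex region $D$ in the plane $y=0$:

1. the arc $O_1+\rho n_\tau$, $-\beta\le\tau\le0$, which starts at $A$;
2. a vertical segment of length $\frac{2\sqrt3}5\rho$;
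3. the arc $O_2+\rho n_\tau$, $0\le\tau\le2\pi-3\beta$;
4. a segment of length $\frac{4\sqrt2}5\rho$, which returns to $A$.

The only corner of $D$ is $A$, with tangent directions $w_1,w_2$.

Let $d$ run along $\partial D$ from $A$ to $A$, with outer normal $n_\tau$. The cork is swept out by the deltoids of the triangles
$$d+e_y,\qquad d-e_y,\qquad b=d+\sqrt3\,n_\tau .$$
This motion consists of rotations and translations permitted in §2. It starts at the face $UU'I$ and ends at the face $UU'L$. On the cork we have $x\ge\sqrt3/2$ and $|y|\le1/2$, so $t>0$. Also $z>0$ there, since $z>1$ on $D$.

Let $T$ be the union of the ring and all $\mathcal G$-images of the other pieces. These images are four elbows, two junctions and two corks.

**The pieces meet only along their end deltoids.** The plane $t=0$ separates the ring from the other pieces in the quadrant. The plane $IUL$ separates the elbow from the junction. Now consider the wedge
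$$\Lambda=\{p:\langle p-A,w_1\rangle\le0,\ \langle p-A,w_2\rangle\le0\}.$$
It contains the junction. Since $D$ is convex, the cork's deltoids are disjoint except at $A$, and the cork meets $\Lambda$ only in its end deltoids. For the elbow,
$$\sqrt3\langle m_\varphi,w_1\rangle=2\sqrt2\kappa-\sin\varphi,\qquad \sqrt3\langle m_\varphi,w_2\rangle=5\sin\varphi-\sqrt2\kappa. \tag{1}$$
The first expression vanishes at $0$ and $\varphi_0$ and is negative in between. The second increases to $2\sqrt2$. So the elbow lies in $\Lambda$, and it meets $\partial\Lambda$ only in its final deltoid and on $I_0U_0$. The segment $I_0U_0$ has $t=0$ and therefore misses the cork.

Each wall is perpendicular to the planes of the adjacent end deltoids, so consecutive walls fit together in a $C^1$ way. Near a point of a cusp curve, $T$ is the region between two good graphs over a closed plane domain. The two graphs agree to first order over the boundary of that domain.

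By Pappus's theorem,
$$\operatorname{vol}T=2v+\sigma\Big[(2\pi-4\beta)\big(q+\tfrac2{\sqrt3}\big)+4\ell_1+2\ell_2\Big]\approx3.27064. \tag{2}$$

## 4. The sheets

We now continue every cusp curve by a good sheet of zero thickness. We work in the quadrant $\{x,y\ge0\}$. The *$U$-walls* are the walls centred at the rotated copies of $U_0$, at $U_\varphi$, at $U$, and at $d+e_y$.

### 4.1. A convex surface

Let $\gamma$ be the circular arc $\{U_\varphi\}$, and put
$$Q=\operatorname{conv}\big(\gamma\cup(D+e_y)\big),\qquad C=Q+\mathbb R_+(-f)+\mathbb R_+e_y,\qquad N_0=\partial(C+B).$$
The surface $N_0$ is good by (G2).

**Lemma 5.** The following vectors are outer normals of $C$:

(a) $-e_y$, at all points of $D+e_y$;

(b) $\sqrt3n_\tau-e_y$, at $d+e_y$, when $\tau=-\beta$ or $\beta\le\tau\le2\pi-3\beta$;

(c) $I_\varphi-U_\varphi$ and $L_\varphi-U_\varphi$, at $U_\varphi$.

*Proof.* (a) We have $y\ge1$ on $C$, with equality exactly on $D+e_y$.

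(b) The vector supports $D+e_y$ at $d+e_y$ and has negative $y$-component. The arc $\gamma$ lies in $U-\mathbb R_+f-\mathbb R_+f_1$, where $f_1=\frac1{3\sqrt3}(1,-3\sqrt2,2\sqrt2)$ is its final unit tangent. So it suffices to note that
$$\langle\sqrt3n_\tau-e_y,f\rangle=\cos\beta-\cos\tau\ge0,\qquad \langle\sqrt3n_\tau-e_y,f_1\rangle=\cos\beta-\cos(\tau+2\beta)\ge0.$$

(c) The first vector is $-2a=\sqrt3n_{-\beta}-e_y$. It is perpendicular to the plane of $\gamma$, so the claim follows from (b).

The second vector is $-2e_z+\sqrt3m_\varphi$. Its component in the plane of $\gamma$ points along the outward radius, so it supports $\gamma$ at $U_\varphi$. Its products with $-f$ and $e_y$ are nonpositive. By (1), so are its products with $w_1$ and $w_2$. This suffices because $D+e_y\subset U+\mathbb R_+w_1+\mathbb R_+w_2$. ∎

By Lemma 5, a point $p$ of the elbow at angle $\varphi$ satisfies $\operatorname{dist}(p,C)=|p-U_\varphi|$. A point $p$ of the junction satisfies $\operatorname{dist}(p,C)=|p-U|$. So $N_0$ meets these two pieces exactly in their $U$-walls.

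The surface $N_0$ also contains $D$ and the $U$-wall of the cork, except for part of the range $|\tau|<\beta$. We correct it there.

### 4.2. The correction

Let $J\subset\partial D$ be the arc on which $|\tau|\le\beta$, including the vertical segment. For $d\in J$ put
$$u_\chi=-\cos\chi\,n_\tau+\sin\chi\,e_y,\qquad \chi(\tau)=\arctan\frac{\cos\tau}{\sqrt2},\qquad u=u_{\chi(\tau)}.$$
Then $u\perp f$. Moreover $\chi(\tau)\ge\pi/6$, with equality at $\tau=\pm\beta$. As $d$ runs over $J$, consider three families of curves:

1. the $U$-arcs of the cork, from $d$ to the cusp $b+u_{\pi/6}$;
2. the arcs $b+u_\chi$, for $\pi/6\le\chi\le\chi(\tau)$;
3. the rays $b+u-\mathbb R_+f$.

The first family sweeps out a wall. The second lies on the unit tube about the curve $b$, whose curvature is at most $1/2$. So both surfaces are good.

The third family sweeps out a cylinder tangent to that tube. To find its cross-section, project $b$ orthogonally to the plane $t=0$. The image $\bar b$ consists of a vertical segment and two elliptical arcs
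$$(s,z)=\big(2\cos\beta\,(1-\cos\tau),\ z(O_i)+2\sin\tau\big). \tag{3}$$
Their radius of curvature is
$$\frac{2\,(1-\frac13\sin^2\tau)^{3/2}}{\cos\beta}\ \ge\ \frac{32\sqrt3}{27}>2 .$$
The vector $u$ is the unit normal of $\bar b$ pointing towards the centre of curvature. Hence the cross-section $\bar b+u$ is a good regular arc with strictly increasing height. The cylinder is therefore good too.

Now project to the $xz$-plane, where "left" means decreasing $x$. The first family covers the normal segments $d+[0,\frac{\sqrt3}2]n_\tau$. The second covers the region between their outer ends and the projection of $b+u$. The third covers the leftward horizontal rays from that projection.

Since the height of $b+u$ increases, the three families together form a good graph. Its domain $\Omega$ is the union of the normal segments and the leftward rays from their outer ends.

The part of $N_0$ where the outer normal has negative $y$-component is also a graph. Its domain is the interior of the projection of $C+B$, which contains $\Omega$. The boundary of $\Omega$ consists of $J$ and of the segments and rays with $\tau=\pm\beta$. Over this boundary the two graphs agree to first order. This follows from Lemma 5(a),(b) and the fact that $\sqrt3n_{\pm\beta}-e_y\perp f$.

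Replace the old graph over $\Omega$ by the new one. The result is a good embedded surface $N$ homeomorphic to a plane.

The domain $\Omega$ misses the interior of $\Lambda$, so nothing changes at the elbow or the junction. Over the projection of the cork, the graph $N$ is now exactly the $U$-wall. Thus $N$ meets the elbow, the junction and the cork exactly in their $U$-walls. It lies in $y\ge0$ and meets $y=0$ exactly in $D$.

### 4.3. The main sheet

The set $Q$ lies in $t\ge0$. It has a unique lowest point $U_0$ and a unique highest point, which has $x=2$. Every outer normal $n$ of $C$ satisfies $\langle n,f\rangle\ge0$ and $\langle n,e_y\rangle\le0$. Points of $N_0$ where both inequalities are strict lie in $Q+n$, and so have $t>0$.

It follows that $N_0\cap\{t\le0\}$ consists of the following parts.

* Two horizontal flat pieces, at heights $0$ and $z_1=z(O_2)+\rho+1$.
* A *fold*, which is part of a cylinder with rulings parallel to $e_y$. Its cross-section $\Phi$ is a convex arc in the $xz$-plane. It runs from $(x_0,0)$ to $(2,z_1)$ and bulges to the right. Here $x_0=x(U_0)<2$.
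* A cylinder $\mu_0-\mathbb R_+f$. Here $\mu_0$ is a convex arc in the plane $t=0$, whose outer normal turns from $-e_z$ through $-e$ to $e_z$.

The first two families in §4.2 lie in $t\ge0$. Each horizontal slice of $\Omega$ is a ray, and the point of $N_0$ over its endpoint belongs to the cork, where $t>0$. So in $t\le0$ the correction only replaces a middle part of $\mu_0$ by $\bar b+u$.

Call the resulting arc $\mu$. It rises strictly from $p_0=U_0-e_z$ to a point $p_1$ of height $z_1$. It begins with the $U$-arc of the initial deltoid.

*The arc $\mu$ satisfies (G3) for the $z$-axis.* On the new part, the points to be checked are $\bar b$ and $\bar b+2u$. They have $s\ge0$ by (3) and because $s(u)>0$. This is where the value of $q$ is needed.

On the remaining part, the points are projections of $c$ and $c+2n$, where $c\in C$ and $n$ is the outer unit normal. At the two ends of the replaced part, $n=-\frac{\sqrt3}2e\pm\frac12e_z$. Hence $s(n)\ge-\sqrt3/2$ on the remaining part. Since $s>\sqrt3$ on $C$, the condition holds.

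Define $M$ to be the union of

* the compact disc $N\cap\{t\ge0\}$;
* the surface obtained by rotating $\mu$ through $\beta\le\theta\le\pi/2$;
* the fold;
* the *floor* $\{z=0,\ 0\le x\le x_0,\ t\le0,\ r\ge r(p_0)\}$;
* the *ceiling* $\{z=z_1,\ 0\le x\le2,\ t\le0,\ r\ge r(p_1)\}$.

In other words, we bend the rulings of $\mu-\mathbb R_+f$ into circles about the $z$-axis and adjust the flat pieces. The tangent planes match along all seams. At each height, $\mu$ lies to the left of $\Phi$, and the rotation decreases $x$. So $M$ is a good embedded surface. It lies in the quadrant and in $z\ge0$, and its boundary lies in $x=0$.

The ring lies in $z\le\frac12$ and $r\le r(p_0)$, with equality only on cusp curves. The floor and the fold lie in $r\ge r(p_0)$, and the part of $\mu$ after the $U$-arc lies in $z>\frac12$. Together with §4.2, this shows that **$M$ meets $T$ exactly in the $U$-walls.**

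### 4.4. The lower sheet

Only the cusp curve between the $I$-walls and $L$-walls of the ring and elbow remains to be continued.

Let $\mu^+$ be $\mu\cap\{z\ge\frac12\}$, prolonged by the ray $p_1+\mathbb R_+e$. Reflect $\mu^+$ in $z=0$ and rotate it through $0\le\theta\le\pi/2$. This gives a good surface in $z\le-\frac12$, while $T$ lies in $z\ge-\frac12$ within the quadrant. For $\theta\ge\beta$ this surface continues the cusp curve of the ring.

For $\theta\le\beta$ we add a spherical patch. The point $O=(0,0,q/\sqrt3)$ lies on three lines: the $z$-axis, the axis of the elbow, and the line $I_0L_0$. Put $c_\varphi=\frac12(I_\varphi+L_\varphi)$. The sphere about $O$ through $c_0$ has radius $1+2q/\sqrt3>1$. It is tangent to the rotated surface along $z=-\frac12$, and to the elbow's walls along the cusp curve $c_\varphi$.

Along $c_\varphi$, the angle $\theta$ decreases from $\beta$ to $0$. The height increases from $-\frac12$ to $\frac q{3\sqrt3}-\frac13<0$. The patch is the union of the meridian arcs of this sphere running from $c_\varphi$ down to height $-\frac12$. Let $E$ be the union of the rotated surface and the patch.

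The patch meets $T$ only along the cusp curve, and it misses $M$:

* The elbow lies in the circular cone with apex $O$, axis $a$ and half-angle $\pi/3$. This cone cuts from the sphere a convex cap whose boundary contains the north pole and the curve $c_\varphi$. The meridians leave the cap at $c_\varphi$. So the patch and the elbow's walls lie on opposite sides of the cusp curve.
* The junction lies in the convex hull of the six edge midpoints of the tetrahedron. The lowest of these is $c_{\varphi_0}$, which is the highest point of the patch.
* The cork and $M$ lie in $z\ge0$.

Let $X_\infty$ be the union of $T$ and the $\mathcal G$-images of $M\cup E$. Near $x=0$ the pieces belong to surfaces of revolution whose combined profile is symmetric in $z$, so they fit together. Across $y=0$ the sheet $E$ fits with its mirror image.

Every cusp curve of $T$ is now continued tangentially by exactly one sheet, and there are no other intersections. Therefore $X_\infty$ is admissible.

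## 5. Proof of Theorem 1

**Closing up.** Outside a bounded set, $X_\infty$ is a cylinder with rulings parallel to $e_y$. Its cross-section is a Z-shaped curve consisting of

* the ray $\{z=z_1,\ x\le2\}$ and the arc $\Phi$;
* the segment $\{z=0,\ |x|\le x_0\}$;
* the arc $-\Phi$ and the ray $\{z=-z_1,\ x\ge-2\}$.

Cut off the two rays far away and join their ends by a large arc passing above everything. This gives a good simple closed curve $\Gamma$. Make the corresponding change to $X_\infty$ for all $y$.

It remains to cap the two ends of the cylinder over $\Gamma$ by discs. Some $C^{1,1}$ cap exists, obtained by rounding the edge of a flat cap. Its dilation by a large factor $\lambda_1$ is good. Connect $\Gamma$ to $\lambda_1\Gamma$ by the surface
$$\{\lambda(y)p+ye_y:\ p\in\Gamma\},$$
where $\lambda$ increases from $1$ to $\lambda_1$. If $|\lambda'|$ and $|\lambda''|$ are small enough, its curvatures are at most $1+\varepsilon$ in absolute value.

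We obtain a compact set $X$ such that $(1+\varepsilon)X$ is admissible and $\operatorname{vol}X=\operatorname{vol}T$.

**Topology.** The set $X$ is obtained from $T$ by attaching $D$, $-D$ and one more surface $F$ along their boundaries. We claim that $F$ is a disc.

Truncated at large $y$, the surface $M$ is a disc. The $U$-walls together with $D$ form a subdisc meeting its boundary in one arc. Removing this subdisc leaves a disc $M'$.

Let $*$ denote the half-turn about the $y$-axis. In $y\ge0$, the truncated discs $E$, $M'^*$, $M'$, $E^*$ and the strip over the large arc are glued cyclically into an annulus. The cap turns this annulus into a disc. That disc meets $y=0$ in a single boundary arc, running from $c_{\varphi_0}$ to $-c_{\varphi_0}$. Gluing on the mirror image gives $F$, which is therefore a disc.

The solid $T$ is homotopy equivalent to a circle with two loops attached. Coordinates on $H_1(T;\mathbb Z_2)=\mathbb Z_2^3$ are given by counting crossings with one deltoid in each cork and one deltoid in the ring. The three attaching curves have classes
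$$(1,0,0),\qquad(0,1,0),\qquad(2,2,3)\equiv(0,0,1).$$
So $X$ is $\mathbb Z_2$-acyclic, and so is the body $K$ supplied by Lemma 4. By Lefschetz duality, $\partial K$ is a sphere. With (2), this proves the bound on $V_0$.

**The torus.** Keep $X_\infty\cap\{x\ge0\}$. In $x\le0$, instead rotate the section $\theta=\pi/2$ about the $z$-axis. Far to the left, cut off the planes $z=0$ and $z=-z_1$ and join them by a half-cylinder of radius $z_1/2>1$. Then close up as before.

The solid part now consists of a ring of angle $2\pi-2\beta$, two elbows, one junction and one cork. Its volume is the second expression in Theorem 1, approximately $2.39107$. Its Euler characteristic is $-1$.

The half $F\cap\{y\ge0\}$ is again a disc, but it now meets $y=0$ in two arcs. So $F$ is connected with $\chi(F)=0$, and $\chi(X)=-1+1+0=0$. The classes of $\partial D$ and $\partial F$ are independent as before, so $H_2(X;\mathbb Z_2)=0$. Hence $\partial K$ is connected, and $\chi(\partial K)=2\chi(K)=0$. It is a torus. ∎

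## 6. Proof of Theorem 2

The notation in this section is independent of §§3–5. Suppose that a good smooth sphere $S$ bounds a body $K$ with $\operatorname{vol}K<0.51$. Since $\pi/6>0.51$, every inscribed ball has radius less than $\frac12$.

Let $n$ be the outer unit normal. Let $h(x)$ be the radius of the largest inscribed ball touching $S$ at $x$, and let $m(x)=x-h(x)n(x)$ be its centre. The set $Z=m(S)$ is the medial axis. The normal segments give a deformation retraction of $K$ onto $Z$.

After a small perturbation and a slight dilation, we may assume that $S$ is generic. We use the Yomdin–Mather classification [Y, M]; see also [D]. It states that a generic medial axis in $\mathbb R^3$ has five local types:

* smooth sheets, with two contact points;
* curves along which three sheets meet, with three contact points;
* vertices where six sheets and four such curves meet, with four contact points;
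* edge points and fin points, at which the centre is a focal point.

The last two types do not occur here, since $h<1$.

Let $\Sigma\subset Z$ be the graph of points with at least three contacts, and let $G=m^{-1}(\Sigma)$. The map $m$ is a double covering over $Z\setminus\Sigma$ and a triple covering over $\Sigma$ minus its vertices. The function $h$ is locally a minimum of finitely many smooth functions, and it is smooth off $G$.

We need two standard facts; see also [H].

**(F1)** A geodesic of length $\ell\le2\pi$ has chord at least $2\sin(\ell/2)$. To see this, integrate $\langle c'(u),c'(\ell/2)\rangle\ge\cos(u-\ell/2)$.

**(F2)** For each $x\in S$, the surface contains a graph $S_x$ over the open unit disc of the tangent plane at $x$, with slope at most $r/\sqrt{1-r^2}$ at radius $r$. Indeed, the sine of the tilt of the tangent plane is 1-Lipschitz along radii. In particular, $S_x$ avoids both open unit balls tangent at $x$, and its points are at intrinsic distance less than $\pi/2$ from $x$.

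The second assertion of the next lemma is the estimate behind Lagunov's inradius bound.

**Lemma 6.** Let $x_1\ne x_2$ be contact points of an inscribed ball with centre $m$ and radius $h$. Let $2\vartheta$ be the angle between their normals. Then
$$\operatorname{dist}_S(x_1,x_2)\ge2\pi-2\arcsin h,\qquad (1+h)\sin\vartheta\ge1 .$$

*Proof.* Suppose the first inequality fails. By (F1), a shortest geodesic from $x_1$ to $x_2$ then has length at most $2\arcsin h<\pi/3$. The Euclidean distance from $x_1$ increases along such a geodesic, so it stays at most $2h<1$. Hence $x_2\in S_{x_1}$. But $x_2$ lies in the open inner unit ball tangent at $x_1$, contradicting (F2).

Suppose the second inequality fails. In the plane through $m,x_1,x_2$, the unit circles about $x_i+n(x_i)$ then cross. Let $w$ be the crossing point nearer to $m$. Let $\Delta$ be the region bounded by the segments $mx_1$, $mx_2$ and the circular arcs $x_1w$, $x_2w$. This region is at distance less than 1 from each line $mx_i$.

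The trace of $S_{x_1}$ in this plane enters $\Delta$ at $x_1$, and so it must leave $\Delta$. By (F2) it can leave only through the arc $x_2w$. Likewise the trace of $S_{x_2}$ runs in $\Delta$ from $x_2$ to the arc $x_1w$. The two traces must meet. This gives $\operatorname{dist}_S(x_1,x_2)<\pi$, contradicting the first inequality. ∎

**Lemma 7.** The function $\omega=\operatorname{arcsec}(1+h)$ is 1-Lipschitz on $S$. It is at least $\pi/6$ on $G$, and at least $\beta$ at the contact points of a vertex of $\Sigma$.

*Proof.* Let $x\notin G$, and let $n'$ be the normal at the other contact point. The distance from $m(x)$ to the other local sheet of $S$ equals $h(x)$. Differentiating gives $dh=-\langle n',dm\rangle$, that is,
$$(1-\cos2\vartheta)\,dh=-\langle n',\,dx-h\,dn\rangle .$$
The tangential part of $n'$ has length $\sin2\vartheta$, and $|dn|\le|dx|$. Using Lemma 6,
$$|\nabla h|\le(1+h)\cot\vartheta\le(1+h)\sqrt{(1+h)^2-1}=\sec\omega\tan\omega .$$
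Thus $|\nabla\omega|\le1$ almost everywhere.

Among any $k$ unit vectors, some pair has scalar product at least $-1/(k-1)$. Lemma 6 therefore gives $1+h\ge2/\sqrt3$ for $k=3$, and $1+h\ge\sqrt{3/2}=\sec\beta$ for $k=4$. ∎

Lagunov and Fet [LF] proved that a point with four contacts exists, using an incidence graph of the medial axis. We need the following stronger statement.

**Lemma 8.** Some connected component of $G$ contains all four contact points of a vertex of $\Sigma$.

*Proof.* First, $m$ cannot map a piecewise smooth simple closed curve of $S$ onto a simple closed curve of $Z$ as a $k$-fold covering with $k\ge2$. Otherwise the normal segments along the curve, together with a disc that it bounds in $S$, would form a 2-complex in $\mathbb R^3$ with $H^2=\mathbb Z/k$. This contradicts Alexander duality. In particular, the double covering over each component of $Z\setminus\Sigma$ is trivial.

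Cut $Z$ along the $j$ boundary circles of a regular neighbourhood of $\Sigma$. We obtain $k_1$ neighbourhoods of components of $\Sigma$ and $k_2$ surfaces. Since $H_1(Z)=H_1(K)=0$, the incidence graph of these pieces is a tree. Thus $k_1+k_2=j+1$.

The circles lift to $2j$ circles, which cut the sphere $S$ into $2j+1$ pieces. Exactly $2k_2$ of these lie over the surfaces. So the number of components of $G$ is
$$2j+1-2k_2=2k_1-1 .$$
This is less than $2k_1$, so some component of $\Sigma$ has connected preimage. If that component had no vertex, it would be a circle triply covered by a circle, which we have excluded. ∎

**The volume estimate.** Integrating along the normal segments, with principal curvatures $\kappa_1,\kappa_2$, gives
$$\operatorname{vol}K=\int_S\int_0^{h}(1-u\kappa_1)(1-u\kappa_2)\,du\,dA\ \ge\ \int_S\psi(\omega)\,dA,\qquad \psi(\omega)=\frac{1-(2-\sec\omega)^3}3 .$$
The function $\psi$ is increasing, and
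$$P:=\int_0^{\pi/6}\psi(\omega)\,d\omega=\frac13\Big(\frac{25}4\ln3+\frac13-2\sqrt3-\frac{7\pi}6\Big)>0.02345 .$$

Let $x_1,\dots,x_4$ be the points given by Lemma 8. Let $h_0$ and $\omega_0$ be the common values of $h$ and $\omega$ at these points, and put $R=\pi-\arcsin h_0$. By Lemma 6, the four open intrinsic discs of radius $R$ about the $x_i$ are disjoint.

The Gauss curvature of $S$ is at most 1, and closed geodesics have length at least $2\pi$ by (F1). So the injectivity radius is at least $\pi$. By Rauch comparison, each geodesic circle of radius $r<\pi$ is embedded and has length at least $2\pi\sin r$.

Let $0.17\le r<R$. Both $\sin0.17$ and $\sin R=h_0\ge\sqrt{3/2}-1$ exceed $\frac16$. So the circle of radius $r$ about $x_i$ has length at least $\pi/3$. By Lemma 8 this circle meets $G$. By Lemma 7, the integral of $\psi(\omega)$ along it is therefore at least $2P$.

On the disc of radius $0.17$ about $x_i$ we have $\omega\ge\omega_0-0.17$. Summing over the four discs,
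$$\operatorname{vol}K\ \ge\ 8P\,(R-0.17)+8\pi(1-\cos0.17)\,\psi(\omega_0-0.17).$$
Here $8P>0.1876$ and $8\pi(1-\cos0.17)>0.362$. There are two cases.

* If $h_0\le0.4$, then $R>2.73$. Also $\omega_0\ge\beta$, so $\psi(\omega_0-0.17)>0.096$. Hence $\operatorname{vol}K>0.480+0.034>0.51$.
* If $0.4<h_0<0.5$, then $R>2.617$. Also $\omega_0>0.775$, so $\psi(\omega_0-0.17)>0.172$. Hence $\operatorname{vol}K>0.459+0.062>0.51$.

Both cases contradict the assumption. ∎

## 7. Proof of Theorem 3

We thicken the standard spine of the trefoil complement,
$$Y=\{(\zeta,w)\in S^3\subset\mathbb C^2:\ \zeta^3\bar w^2\in[0,\infty)\}.$$
Off the circle $\{\zeta=0\}$, this is a smooth open Möbius band. Near $\{w=0\}$ it is given by $w\in\mathbb R\,\zeta^{3/2}$. Along $\{\zeta=0\}$, three sheets meet at angles $2\pi/3$.

We have $\chi(Y)=0$. The complement of $Y$ is the product of an interval with a torus minus a $(2,3)$-curve, so it is connected. By Alexander duality, $H_2(Y;\mathbb Z_2)=0$.

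Let $\Delta\subset\mathbb C$ be the deltoid centred at $0$ with cusps on the rays $\zeta^3>0$. Its inradius is $2/\sqrt3-1$. For large $\lambda$ put
$$Y_\lambda=Y\cup\{(\zeta,w)\in S^3:\ \lambda\zeta\in e^{2i\arg w/3}\Delta\}.$$
This is well defined by the threefold symmetry of $\Delta$. The set $Y_\lambda$ deformation retracts to $Y$, and its walls are tangent to the sheets of $Y$ along the cusp curve.

Project stereographically from a point outside $Y$ and close to the circle $\{w=0\}$. Given $\delta>0$, we can choose this point so that the conformal factor along $\{\zeta=0\}$ lies in $[1-\delta,1+\delta]$. Then dilate by $\lambda$.

As $\lambda\to\infty$, the curvatures of the sheets tend to zero uniformly. The walls converge locally in $C^2$, uniformly along the circle, to those of straight cylinders over $c\Delta$ with $|c-1|\le\delta$. After one further dilation by a factor close to 1, we obtain a compact admissible set with inradius arbitrarily close to $2/\sqrt3-1$.

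Lemma 4 gives a smooth body $K$ with good boundary, homotopy equivalent to $Y$, with inradius less than $2/\sqrt3-1+\varepsilon$. Its boundary is connected and has Euler characteristic zero, so it is a torus. ∎
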